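\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\sh}{sh}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}
\numberwithin{equation}{section}

\title{Nilpotent elements and invariant subspaces in simple rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16N40, 16W10. Secondary 16N60, 16S15, 16W20, 17B60.}
\keywords{Simple rings, nilpotent elements, commutators, invariant subspaces, Lie ideals, zero-product balanced rings}

\begin{document}

\begin{abstract}
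Over every field, we construct a finitely generated, simple, unital algebra that is not a domain and in which any two nilpotent elements have product zero. In particular, a simple ring with commuting nilpotent elements need not be a domain.

We also determine the noncommutative simple rings in which all commutators are sums of nilpotent elements. They are exactly the zero-product balanced ones, and they can be recognized from their annihilators. For simple algebras with zero-divisors, apart from the usual exceptions in characteristic $2$, this condition holds if and only if all invariant subspaces are Lie ideals. We further settle three problems of Gardella, Lee and Thiel.
\end{abstract}

\maketitle

\section{Introduction}

A square-zero element $x$ of a ring $R$ gives rise to the inner automorphism
\[
a\mapsto(1+x)a(1-x)=a+[x,a]-xax.
\]
This formula connects the additive subgroups $V\subseteq R$ that are invariant under inner automorphisms with the \emph{Lie ideals}, which are those satisfying $[R,V]\subseteq V$. Lie ideals of simple rings are well understood. Call a prime ring \emph{exceptional} if it embeds into $M_2(\FF)$ for a field $\FF$ of characteristic $2$. Herstein \cite{Her55} proved that a noncentral Lie ideal of a non-exceptional simple ring contains $[R,R]$.

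Whether the same holds for invariant subgroups depends on the supply of square-zero elements. Positive results were obtained by Amitsur \cite{Ami56} and Chuang \cite{Chu87} in the presence of a nontrivial idempotent, and by Lanski \cite{Lan89} and Chuang \cite{Chu99} for rings with enough square-zero elements. The recent theorem of Gardella, Lee and Thiel \cite[Theorem~B]{GLT25} contains the following statement. Let $R$ be a non-exceptional simple algebra over a field with more than two elements, in which every commutator is a sum of square-zero elements. Then a noncentral subspace contains $[R,R]$ as soon as it is invariant under the automorphisms displayed above.

\medskip

In a simple ring, a single zero-product already yields square-zero elements that generate the ring as an ideal. One may therefore hope that no further assumption is needed. Two test questions, which to our knowledge go back to Herstein, concern a simple ring $R$ that is not a domain:
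\begin{enumerate}
\item[(Q1)] Is every commutator in $R$ a sum of nilpotent elements?
\item[(Q2)] Does $R$ at least contain two nilpotent elements that do not commute?
\end{enumerate}
Chebotar, Lee and Puczy{\l}owski \cite{CLP10} showed that (Q1) has a positive answer if $R$ has a nontrivial idempotent, but not in general: the nilpotent elements can form a proper subring. In \cite{CLP09} they answered (Q2) positively, even for prime rings, if $R$ has finite right uniform dimension or a Dedekind finite maximal right quotient ring. As far as we know, (Q2) has remained open, and so has (Q1) for unital rings.

Our main result answers both questions negatively, with a unital ring that has exactly one nontrivial right annihilator. The following is Theorem~\ref{prp:Main}.

\begin{thmIntro}
\label{thmA}
Let $\FF$ be a field. There exist a finitely generated, simple, unital $\FF$-algebra $R$ with center $\FF$ and a nonzero element $x\in R$ with the following properties:
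\begin{enumerate}
\item Nonzero elements $a,b\in R$ satisfy $ab=0$ if and only if $a\in Rx$ and $b\in xR$.
\item The set of nilpotent elements is $N=\FF x\oplus xRx$, and $N^2=\{0\}$.
\item The group of invertible elements is $\FF^\times+N$.
\end{enumerate}
\end{thmIntro}

Thus $N$ is a noncentral, commutative subring that is invariant under all automorphisms and is not a Lie ideal. The example also solves \cite[Problem~6.6]{GLT25}; see Corollary~\ref{prp:Consequences}.

Our second result shows that the shape of the annihilators is the only obstruction to (Q1). Following \cite{GT23}, a ring $R$ is \emph{zero-product balanced} if all elements $ab\otimes c-a\otimes bc$ lie in the subgroup of $R\otimes_\ZZ R$ generated by the tensors $u\otimes v$ with $uv=0$. For unital rings, this is the same as being zero-product determined \cite{Bre21}. We write $N_2(R)$ for the set of square-zero elements, $FN_2(R)$ for its subset $\{vu:uv=0\}$, and $X^+$ for the additive subgroup generated by a set $X$. The following is Theorem~\ref{prp:Char}.

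\begin{thmIntro}
\label{thmB}
For a noncommutative, simple ring $R$, the following are equivalent:
\begin{enumerate}
\item Every commutator is a sum of nilpotent elements.
\item The nilpotent elements generate $R$ as a ring.
\item The left zero-divisors generate $R$ additively, so do the right zero-divisors, and no right annihilator other than $\{0\}$ and $R$ is comparable under inclusion with all right annihilators.
\item The square-zero elements generate $R$ as a ring.
\item The ring $R$ is zero-product balanced.
\item We have $[R,R]=FN_2(R)^+$.
\end{enumerate}
If $R$ is a non-exceptional algebra over a field with more than two elements, and is not a domain, then these are also equivalent to:
\begin{enumerate}
\item[(7)] Every subspace invariant under all inner automorphisms is a Lie ideal.
\end{enumerate}
\end{thmIntro}

The implication (5)$\Rightarrow$(6) is from \cite{GT23}, and (6)$\Rightarrow$(7) is from \cite{GLT25}. The main new step is (4)$\Rightarrow$(5). For simple algebras with zero-divisors, the hypothesis on commutators in \cite[Theorem~B]{GLT25} is therefore necessary as well as sufficient, and by Theorem~\ref{thmA} it is not automatic. It does hold for simple, unital rings with zero-divisors that are noetherian or generated by invertible elements; see Corollary~\ref{prp:Classes}.

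For rings that are not simple, we answer \cite[Question~6.3]{GLT25} positively and \cite[Question~6.7]{GLT25} negatively; see Theorem~\ref{prp:FN2} and Example~\ref{exa:Order}.

\medskip

The model for Theorem~\ref{thmA} is the algebra $\FF\langle x,y\rangle/(x^2)$, whose nilpotent elements are known to multiply to zero; see \cite{Ant08}. Forcing simplicity by new relations is an idea of Cohn \cite{Coh58} and Bokut' \cite{Bok76}. The difficulty is to do so without creating new zero-products. We use relations of the form $\sum_{i=1}^3s_ivt_i\in\FF$, arranged so that the components of the associated graded algebra are explicit tensor products. There we prove a two-term division lemma, in the spirit of Cohn's weak algorithm \cite{Coh06}, which allows us to descend to the algebra itself.

Throughout, rings are associative and possibly nonunital, and $XY$ and $[X,Y]$ denote the additive subgroups generated by the products and by the commutators. A subset is \emph{full} if it lies in no proper ideal.

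\section{Zero-products and linked words}

In this section, we introduce the vector spaces that will be the graded components of our algebra. We determine their zero-products in Lemma~\ref{prp:OneTerm}, and we solve a two-term equation in Lemma~\ref{prp:TwoTerm}.

\medskip

Fix a field $\FF$, over which all tensor products in this section and the next are taken, and set $\Lambda:=\FF[x]/(x^2)$. Let $V_y,V_z,V_s,V_t$ be vector spaces with bases $\{y\}$, $\{z\}$, $\{s_1,s_2,s_3\}$ and $\{t_1,t_2,t_3\}$, and set $\omega:=\sum_{i=1}^3s_i\otimes t_i$.

\begin{dfn}
A \emph{shape} is a possibly empty word $\sigma=\sigma_1\cdots\sigma_n$ in the letters $y,z,s,t$. Its length is $|\sigma|:=n$. A \emph{linked word} is a shape together with a set of pairs of positions $p<q$, called \emph{links}, such that $\sigma_p=s$ and $\sigma_q=t$, and such that no position belongs to two links. We obtain $E(\sigma)$ from
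\[
\Lambda\otimes V_{\sigma_1}\otimes\Lambda\otimes\cdots\otimes V_{\sigma_n}\otimes\Lambda
\]
by replacing, for each link $(p,q)$, the product $V_s\otimes V_t$ of the factors in positions $p$ and $q$ with $(V_s\otimes V_t)/\FF\omega$.
\end{dfn}

A subword of a linked word inherits the links that it contains. For a linked word $\alpha\beta$, we get a product $E(\alpha)\times E(\beta)\to E(\alpha\beta)$ by multiplying the two adjacent copies of $\Lambda$ and passing to the quotient at each link from $\alpha$ to $\beta$. These products are associative. We have $ux=0$ if and only if $u\in E(\alpha)x$, and similarly on the other side. Hence
\begin{equation}
\label{eq:Trivial}
ux=0 \text{ and } xv=0 \quad\Longrightarrow\quad uv=0.
\end{equation}

Both proofs below remove one link at a time. Given a link from $\alpha$ to $\beta$, delete it and change its two letters to $y$. Call the result $\alpha^\circ\beta^\circ$. Then
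\[
E(\alpha)=V_s\otimes E(\alpha^\circ),\qquad E(\beta)=E(\beta^\circ)\otimes V_t,
\]
and $E(\alpha\beta)=\big((V_s\otimes V_t)/\FF\omega\big)\otimes E(\alpha^\circ\beta^\circ)$. For $u=\sum_is_i\otimes u_i$ and $v=\sum_jv_j\otimes t_j$, we have $uv=\sum_{i,j}[s_i\otimes t_j]\otimes u_iv_j$. Further, a sum $\sum_{i,j}[s_i\otimes t_j]\otimes g_{ij}$ vanishes if and only if there is an element $g$ with $g_{ij}=\delta_{ij}g$ for all $i,j$.

\begin{lma}
\label{prp:OneTerm}
Let $\alpha\beta$ be a linked word. Then the following hold:
\begin{enumerate}
\item If $u\in E(\alpha)$ and $v\in E(\beta)$ are nonzero and $uv=0$, then $ux=0$ and $xv=0$.
\item If $u_1,u_2\in E(\alpha)$ and $v_1,v_2\in E(\beta)$ satisfy $u_iv_j=\delta_{ij}g$ for $i,j\in\{1,2\}$, then $g=0$.
\end{enumerate}
\end{lma}
\begin{proof}
For any given $\alpha\beta$, statement (1) implies (2). Indeed, if $g\neq0$, then all four elements are nonzero. From $u_1v_2=0$ we get $u_1x=0$, and from $u_2v_1=0$ we get $xv_1=0$. Then $g=u_1v_1=0$ by \eqref{eq:Trivial}, a contradiction.

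We prove (1) by induction on the number of links from $\alpha$ to $\beta$. If there are none, then $E(\alpha)=X\otimes\Lambda$, $E(\beta)=\Lambda\otimes Y$ and $E(\alpha\beta)=X\otimes\Lambda\otimes Y$ for suitable spaces $X,Y$. Write $u=u'\otimes1+u''\otimes x$ and $v=1\otimes v'+x\otimes v''$. Then $uv=0$ means that
\[
u'\otimes v'=0 \quad\text{and}\quad u'\otimes v''+u''\otimes v'=0.
\]
If $u'\neq0$, this forces $v=0$. Thus $u'=0$, and likewise $v'=0$.

Otherwise, remove a link from $\alpha$ to $\beta$ as above. We obtain $u_iv_j=\delta_{ij}g$, and $g=0$ by (2) for $\alpha^\circ\beta^\circ$. Some $u_i$ and some $v_j$ are nonzero, so (1) for $\alpha^\circ\beta^\circ$ gives $u_ix=0$ and $xv_j=0$ for all $i,j$.
\end{proof}

In particular, left multiplication by $u$ is injective if $ux\neq0$, and right multiplication by $v$ is injective if $xv\neq0$. The next proof is the reason for using three summands in $\omega$.

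\begin{lma}
\label{prp:TwoTerm}
Let $\alpha\gamma\beta$ be a linked word with $\gamma$ nonempty. Let $u\in E(\alpha)$, $u'\in E(\alpha\gamma)$, $v'\in E(\gamma\beta)$ and $v\in E(\beta)$ satisfy
\[
uv'=u'v,\qquad ux\neq0,\quad xv\neq0,\qquad u'x=0,\quad xv'=0.
\]
Then there exists $c\in E(\gamma)$ with $u'=uc$ and $v'=cv$.
\end{lma}
\begin{proof}
We use induction on the number of links from $\alpha$ to $\beta$. Assume first that there are none. Write $E(\gamma)=P\otimes Q$, where $P$ collects the first copy of $\Lambda$ and the factors at positions linked to $\alpha$, and $Q$ collects all other factors. Since $\gamma$ is nonempty, the last copy of $\Lambda$ belongs to $Q$. Multiplication by $u$ thus involves only $P$, and multiplication by $v$ involves only $Q$. More precisely, we have
\[
E(\alpha\gamma)=P'\otimes Q,\qquad E(\gamma\beta)=P\otimes Q',\qquad E(\alpha\gamma\beta)=P'\otimes Q',
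\]
and there are linear maps $\lambda\colon P\to P'$ and $\rho\colon Q\to Q'$ such that left multiplication by $u$ is $\lambda\otimes\mathrm{id}$ and right multiplication by $v$ is $\mathrm{id}\otimes\rho$. Both maps are injective by Lemma~\ref{prp:OneTerm}. Now
\[
uv'=u'v\in\big(\lambda(P)\otimes Q'\big)\cap\big(P'\otimes\rho(Q)\big)=\lambda(P)\otimes\rho(Q).
\]
Hence $uv'=u'v=ucv$ for some $c\in E(\gamma)$, and we may cancel $u$ and $v$.

For the inductive step, remove a link from $\alpha$ to $\beta$. We obtain components $u_i,u_i',v_j,v_j'$ with $u_i'x=0$ and $xv_j'=0$, and an element $g$ such that
\begin{equation}
\label{eq:Components}
u_iv_j'-u_i'v_j=\delta_{ij}g\qquad(1\leq i,j\leq3).
\end{equation}

Claim: \emph{We have $g=0$.} Assume that $g\neq0$, and suppose first that $u_ix=0$ for some $i$, say $i=1$. Then $u_1v_j'=0$ for all $j$ by \eqref{eq:Trivial}, and so $u_1'v_j=-\delta_{1j}g$. Thus $u_1'\neq0$, and Lemma~\ref{prp:OneTerm}(1) gives $xv_2=xv_3=0$. For $i,j\in\{2,3\}$, equation \eqref{eq:Components} now reads $u_iv_j'=\delta_{ij}g$, which contradicts Lemma~\ref{prp:OneTerm}(2). The case that $xv_j=0$ for some $j$ is symmetric.

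Hence $u_ix\neq0$ and $xv_j\neq0$ for all $i,j$. For $i\neq j$, the inductive hypothesis provides $c_{ij}$ with $u_i'=u_ic_{ij}$ and $v_j'=c_{ij}v_j$. Cancelling $u_1$, $v_3$ and $u_2$ in turn, we get $c_{12}=c_{13}=c_{23}=c_{21}$. It follows that
\[
g=u_1v_1'-u_1'v_1=u_1c_{21}v_1-u_1c_{12}v_1=0.
\]
This contradiction proves the claim.

Choose $i,j$ with $u_ix\neq0$ and $xv_j\neq0$. By the claim and the inductive hypothesis, there is $c$ with $u_i'=u_ic$ and $v_j'=cv_j$. For every $k$, we have $u_iv_k'=u_i'v_k=u_icv_k$, and so $v_k'=cv_k$. In the same way, $u_k'=u_kc$. Thus $u'=uc$ and $v'=cv$.
\end{proof}

\section{A simple algebra whose nilpotent elements commute}

In this section, we give a presentation of the algebra in Theorem~\ref{thmA}. Simplicity is built into the relations; see Proposition~\ref{prp:Simple}. The zero-products are then computed by comparing leading terms; see Proposition~\ref{prp:Descent}.

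\medskip

Let $\mathcal{B}$ be the set of shapes
\[
y^mz\theta zy^m,\qquad\text{where } m\geq1 \text{ and $\theta$ is a shape with } |\theta|<m.
\]
In an arbitrary shape, we declare positions $p<q$ to be a link if the subword from $p$ to $q$ has the form $s\beta t$ with $\beta\in\mathcal{B}$. We call the corresponding $m$ the \emph{height} of the link. By the next result, this turns every shape into a linked word. Passing to subwords is compatible with these links.

\begin{lma}
\label{prp:Nested}
Two distinct links of a shape have no common endpoint, and their intervals are either disjoint or nested.
\end{lma}
\begin{proof}
By a \emph{run} we mean a maximal block of consecutive letters $y$. A link $(p,q)$ of height $m$ contains exactly two runs of length at least $m$, and both have length $m$. The first is preceded by position $p$ and followed by $z$. The second is preceded by $z$ and followed by position $q$. It follows that each endpoint determines the link.

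Let $(p,q)$ and $(p',q')$ be distinct links of heights $m\geq m'$ whose intervals meet. If $p'<p<q'$, then the run following $p$ lies inside $(p',q')$ and has length at least $m'$. It is preceded neither by position $p'$ nor by $z$, which is impossible. By symmetry, $p'<q<q'$ is impossible as well. Therefore $p<p'<q'<q$.
\end{proof}

A \emph{monomial} is a word in the nine letters $x,y,z,s_1,s_2,s_3,t_1,t_2,t_3$. Its shape $\sh(v)$ is obtained by deleting every $x$ and erasing the indices. We call a monomial \emph{reduced} if it contains neither $xx$ nor a subword $s_1vt_1$ with $\sh(v)\in\mathcal{B}$.

For each $n\geq0$, the set of reduced monomials with shape of length $n$ is finite and nonempty. We can therefore list all reduced monomials as $w_1,w_2,\ldots$ in such a way that
\[
|\sh(w_1)|\leq|\sh(w_2)|\leq\cdots,\qquad\text{and then}\qquad|\sh(w_m)|<m.
\]
For a monomial $v$, set $\varepsilon(v):=1$ if $v=y^mzw_mzy^m$ for some $m\geq1$, and $\varepsilon(v):=0$ otherwise.

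\begin{dfn}
\label{dfn:R}
Let $R$ be the unital $\FF$-algebra generated by the nine letters, subject to $x^2=0$ and
\[
s_1vt_1+s_2vt_2+s_3vt_3=\varepsilon(v)
\]
for all reduced monomials $v$ with $\sh(v)\in\mathcal{B}$. Let $G$ be the algebra defined in the same way, but with all right-hand sides equal to $0$.
\end{dfn}

The relations of $G$ are homogeneous, so $G=\bigoplus_\sigma G_\sigma$ is graded by shapes.

\begin{lma}
\label{prp:Basis}
The following hold:
\begin{enumerate}
\item The reduced monomials form a basis of $R$, and also of $G$.
\item If a monomial of shape $\sigma$ is expanded in these two bases, then the results agree up to monomials with shape shorter than $\sigma$.
\item We have $G_\sigma\cong E(\sigma)$ for every shape $\sigma$, compatibly with products.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Order monomials by length and then lexicographically, with $s_1$ the largest letter. We use the decreasing rewriting rules
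\[
xx\to0,\qquad s_1vt_1\to\varepsilon(v)-s_2vt_2-s_3vt_3,
\]
for reduced $v$ with $\sh(v)\in\mathcal{B}$. In the case of $G$ we omit $\varepsilon(v)$. The irreducible monomials are exactly the reduced ones: if a monomial without $xx$ is not reduced, then a shortest forbidden subword $s_1vt_1$ has $v$ reduced.

Suppose that two different occurrences of left-hand sides meet, and that they are not both $xx$. By Lemma~\ref{prp:Nested}, one of them lies inside the middle part $v$ of the other. This is impossible, since $v$ is reduced. The only ambiguity is thus $xxx$, which is resolvable. Bergman's diamond lemma \cite[Theorem~1.2]{Ber78} now shows that the irreducible monomials form a basis.

(2) This follows by induction on the monomial. No rule makes a shape longer, and the two systems differ only by the terms $\varepsilon(v)$, which make it shorter.

(3) The component of shape $\sigma$ in the algebra with the single relation $x^2=0$ is $\Lambda\otimes V_{\sigma_1}\otimes\cdots\otimes V_{\sigma_n}\otimes\Lambda$. In $G$, every monomial is a linear combination of reduced monomials of the same shape. Hence $\sum_is_ivt_i=0$ holds in $G$ for all $v$ with $\sh(v)\in\mathcal{B}$, reduced or not. We therefore obtain $G_\sigma$ by factoring out, for each link, the tensors that have $\omega$ in the two linked positions. Since distinct links involve distinct tensor factors, the quotient is $E(\sigma)$.
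\end{proof}

\begin{prp}
\label{prp:Simple}
The algebra $R$ is simple.
\end{prp}
\begin{proof}
Write a nonzero element as $f=\sum_{j=1}^m\lambda_jw_j$ with $\lambda_m\neq0$. For $j\leq m$, the monomial $y^mzw_jzy^m$ is reduced, has shape in $\mathcal{B}$, and satisfies $\varepsilon(y^mzw_jzy^m)=\delta_{jm}$. Hence
\[
\sum_{i=1}^3s_iy^mz\,f\,zy^mt_i=\lambda_m,
\]
and so $f$ generates $R$ as an ideal.
\end{proof}

We identify $R$ and $G$ as vector spaces through their bases. Multiplication by $x$, on either side, is the same in both algebras, since it maps a reduced monomial to a reduced monomial or to $0$. In particular, $Rx=\{a:ax=0\}$ is spanned by the reduced monomials ending in $x$, and $xR=\{b:xb=0\}$ is spanned by those beginning with $x$. Set
\[
N:=Rx\cap xR=\FF x\oplus xRx.
\]
Then $N^2=\{0\}$.

Order shapes by length and then lexicographically. This is a well-order that is strictly compatible with concatenation. For nonzero $a\in R$, let $\sh(a)$ be the largest shape occurring in $a$, and let $\hat a\in G_{\sh(a)}$ be the corresponding component. By Lemma~\ref{prp:Basis}(2), all shapes in $ab$ are at most $\sh(a)\sh(b)$, and the component of this shape is $\hat a\hat b$. Lemma~\ref{prp:OneTerm} then gives, for nonzero $a,b\in R$:
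\begin{equation}
\label{eq:Leading}
\hat ax\neq0\ \text{ or }\ x\hat b\neq0\quad\Longrightarrow\quad ab\neq0,\quad\sh(ab)=\sh(a)\sh(b),\quad\widehat{ab}=\hat a\hat b.
\end{equation}

\begin{prp}
\label{prp:Descent}
Let $a,b\in R$ satisfy $ax\neq0$ and $xb\neq0$. Then $ab\neq0$. If $ab\in\Lambda$, then $a\in\Lambda+N$.
\end{prp}
\begin{proof}
Write $a=a_0+a_1$, where $a_1$ collects the reduced monomials ending in $x$. Write $b=b_0+b_1$, where $b_1$ collects those beginning with $x$. Then $a_0$ and $b_0$ are nonzero, and we have $\hat a_0x\neq0$ and $x\hat b_0\neq0$. For $c\in N$, the corresponding decompositions of $a(1-c)$ and $(1+c)b$ are
\[
a(1-c)=a_0+(a_1-a_0c),\qquad(1+c)b=b_0+(b_1+cb_0).
\]
The product of these two elements is still $ab$, and $\Lambda+N$ is a subalgebra containing $1\pm c$. We may thus replace $a,b$ by such a pair. Since shapes are well-ordered, we may assume that either $a_1=0$, or $a_1-a_0c$ is nonzero with shape at least $\sh(a_1)$ for every $c\in N$.

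If $a_1=0$ or $\sh(a_1)\leq\sh(a_0)$, then $\hat ax\neq0$. Similarly, if $b_1=0$ or $\sh(b_1)\leq\sh(b_0)$, then $x\hat b\neq0$. In these cases, \eqref{eq:Leading} shows that $ab\neq0$, and that $ab\in\Lambda$ forces $\sh(a)$ to be empty, that is, $a\in\Lambda$.

It remains to treat the case $\sh(a_1)>\sh(a_0)$ and $\sh(b_1)>\sh(b_0)$. We show that then $ab\notin\Lambda$. We have
\[
ab=a_0b_0+a_0b_1+a_1b_0.
\]
By \eqref{eq:Leading}, the last two summands have shapes $\sh(a_0)\sh(b_1)$ and $\sh(a_1)\sh(b_0)$. Both are larger than the shape of $a_0b_0$, and in particular nonempty. If $ab\in\Lambda$, these shapes must therefore coincide, and
\[
\hat a_0\hat b_1+\hat a_1\hat b_0=0.
\]
It follows that $\sh(a_1)=\sh(a_0)\gamma$ and $\sh(b_1)=\gamma\sh(b_0)$ for a nonempty shape $\gamma$. Lemma~\ref{prp:TwoTerm} provides $c\in G_\gamma$ with $\hat a_1=\hat a_0c$ and $-\hat b_1=c\hat b_0$ in $G$. Then $\hat a_0cx=0$ and $xc\hat b_0=0$, so $cx=xc=0$ by Lemma~\ref{prp:OneTerm}. Viewed in $R$, the element $c$ thus belongs to $N$. By \eqref{eq:Leading}, the leading component of $a_0c$ is $\hat a_1$. Hence $a_1-a_0c$ is zero or has smaller shape than $a_1$, contrary to our assumption.
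\end{proof}

\begin{thm}
\label{prp:Main}
The algebra $R$ from Definition~\ref{dfn:R} is simple, has center $\FF$, and satisfies statements (1)--(3) of Theorem~\ref{thmA}.
\end{thm}
\begin{proof}
Simplicity is Proposition~\ref{prp:Simple}, and $x\neq0$ by Lemma~\ref{prp:Basis}.

(1) Clearly $Rx\cdot xR=\{0\}$. Conversely, let $a,b$ be nonzero with $ab=0$. By Proposition~\ref{prp:Descent}, we have $ax=0$ or $xb=0$. Assume that $xb=0$ and $ax\neq0$. With $a=a_0+a_1$ as above, we get $ab=a_0b$, which is nonzero by \eqref{eq:Leading}. The case that $ax=0$ and $xb\neq0$ is excluded in the same way. Thus $a\in Rx$ and $b\in xR$.

(2) If $a^n=0\neq a^{n-1}$ with $n\geq2$, then (1) applies to both $a\cdot a^{n-1}$ and $a^{n-1}\cdot a$. Hence $a\in Rx\cap xR=N$.

(3) If $a$ is invertible, then Proposition~\ref{prp:Descent} applied to $a$ and $a^{-1}$ gives $a\in\Lambda+N=\FF+N$. The invertible elements of this subalgebra are those in $\FF^\times+N$.

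Finally, the center is a field. It therefore lies in $\FF+N$ and meets $N$ trivially, so it equals $\FF$.
\end{proof}

\begin{cor}
\label{prp:Consequences}
The algebra $R$ has the following properties:
\begin{enumerate}
\item The nilpotent elements commute, and $[x,y]$ is not a sum of nilpotent elements.
\item The subring $N$ and the right ideal $xR$ are invariant under all automorphisms, and $N$ is not a Lie ideal.
\item Every subspace of $N$ is invariant under all inner automorphisms.
\item The subspace $FN_2(R)^+=xRx$ has codimension one in $N_2(R)^+=N$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $[x,y]=xy-yx\notin N$, and $xR$ is the only nontrivial right annihilator. This gives (1) and (2). Statement (3) holds since $\FF^\times+N$ centralizes $N$. For (4), if $uv=0$, then $vu\in xRx$ by Theorem~\ref{prp:Main}. Conversely, $xrx=(xr)x$ and $x(xr)=0$ for every $r\in R$.
\end{proof}

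\section{Simple rings generated by nilpotent elements}

In this section, $R$ is an arbitrary noncommutative, simple ring. We pass from nilpotent elements to square-zero elements in Proposition~\ref{prp:Annihilators}, and from there to zero-product balancedness in Proposition~\ref{prp:Balanced}. Together with known results, this proves Theorem~\ref{thmB}.

\medskip

We write $\ell(X)$ for the left annihilator of a set $X$, and $\mathcal{A}$ for the set of right annihilators other than $\{0\}$ and $R$. We call $H\in\mathcal{A}$ a \emph{waist} if it is comparable with every member of $\mathcal{A}$. Condition (3) of Theorem~\ref{thmB} says that there is no waist and that
\begin{equation}
\label{eq:Sums}
R=\sum_{K\in\mathcal{A}}K=\sum_{K\in\mathcal{A}}\ell(K).
\end{equation}
We use that $R$ is prime, that $R^2=R$, and that $RaR=R$ for all $a\neq0$. Expressions such as $1+z$ are taken in the unitization.

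\begin{prp}
\label{prp:Annihilators}
In Theorem~\ref{thmB}, (2) implies (3), and (3) implies (4).
\end{prp}
\begin{proof}
Assume (2). A product of nilpotent elements is both a left and a right zero-divisor, which gives \eqref{eq:Sums}. Suppose that $H$ is a waist, and let $z$ be nilpotent. Then $(1+z)H=(1+z)H(1+z)^{-1}$ belongs to $\mathcal{A}$ and is therefore comparable with $H$. Thus $H$ is stable under left multiplication by $1+z$ or by $(1+z)^{-1}$. Each of these elements is an integer polynomial in the other, so $zH\subseteq H$ in both cases. By (2), $H$ is an ideal, a contradiction.

Assume (3). For $K,K'\in\mathcal{A}$, write $K\to K'$ if $K'\nsubseteq K$. In this case, $\ell(K)K'$ is a nonzero ideal, and hence equals $R$. Fix $K\in\mathcal{A}$, and let $\mathcal{S}$ consist of $K$ and all annihilators that can be reached from $K$ along arrows. Every member of $\mathcal{A}\setminus\mathcal{S}$ is contained in every member of $\mathcal{S}$. If $\mathcal{S}\neq\mathcal{A}$, then the intersection of the members of $\mathcal{S}$ is a waist. Thus $\mathcal{S}=\mathcal{A}$.

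Let $W$ be the subring generated by $N_2(R)$. It contains $K\ell(K)$ for every $K\in\mathcal{A}$. Given $K,K'\in\mathcal{A}$, choose a path $K=K_1\to\cdots\to K_n=K'$. Then
\[
KR\,\ell(K')\subseteq K_1\ell(K_1)K_2\ell(K_2)\cdots K_n\ell(K_n)\subseteq W.
\]
Summing over $K$ and $K'$ and using \eqref{eq:Sums}, we get $R=R^3\subseteq W$.
\end{proof}

We will need the following case of Martindale's lemma \cite{Mar69}. Let $C$ be the centroid of $R$, which is a field. If $a,b,c,d\in R$ satisfy $b\neq0$ and $atb=ctd$ for all $t\in R$, then $a\in Cc$.

\begin{prp}
\label{prp:Balanced}
If $R$ is generated as a ring by its square-zero elements, then it is zero-product balanced.
\end{prp}
\begin{proof}
Simple rings with a nontrivial idempotent are zero-product balanced by \cite[Example~3.7]{GT23}. We may thus assume that $R$ has no nontrivial idempotent.

We begin with an observation. Let $\psi$ be a biadditive map on $R\times R$ that vanishes on pairs with product zero. Expanding $\psi(a+az,k-zk)=0$ shows that
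\begin{equation}
\label{eq:Shift}
\psi(az,k)=\psi(a,zk)\qquad\text{whenever } ak=0 \text{ and } z^2=0.
\end{equation}

Let $M$ be the quotient of $R\otimes_\ZZ R$ by the subgroup generated by the tensors $u\otimes v$ with $uv=0$, and let $\langle a,b\rangle$ be the class of $a\otimes b$. Then $M$ is a bimodule, with $r\langle a,b\rangle s=\langle ra,bs\rangle$. The elements $x$ with $\langle ax,b\rangle=\langle a,xb\rangle$ for all $a,b$ form a subring. It therefore suffices to fix a nonzero $x\in N_2(R)$ and to prove that
\[
\varphi(a,b):=\langle ax,b\rangle-\langle a,xb\rangle
\]
vanishes identically. Note that $\varphi(ra,b)=r\varphi(a,b)$ and $\varphi(a,bs)=\varphi(a,b)s$. Further, $\varphi(a,b)=0$ if $ax=0$ or $xb=0$. By \eqref{eq:Shift}, we also have $\varphi(a,b)=0$ if $ab=0$. In particular, \eqref{eq:Shift} applies to $\varphi$ itself.

Claim 1: \emph{If $ak=0$ and $lb=0$ for some $k,l$ with $xk\neq0$ and $lx\neq0$, then $\varphi(a,b)R=\{0\}$.}
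Set $m:=\varphi(a,b)$, $q:=xb$ and $q':=xk$. We may assume that $q\neq0$. Let $r,s\in R$ and set $y:=xrx$. The element $z:=(1+y)bsl(1-y)$ has square zero. Using that $\varphi(ly,k)=0$ and $\varphi(a,yb)=0$, we can write the equation $\varphi(az,k)=\varphi(a,zk)$ as
\[
a(1+y)bs\,\varphi(l,k)=m\,sl(1-y)k.
\]
Subtracting the same equation for $r=0$, we obtain
\[
ax\,(rqs)\,\varphi(l,k)=-m\,s(lx)r\,q'.
\]
For $s'\in R$, the left-hand side takes the same value at the pairs $(r,sqs')$ and $(rqs,s')$. Hence so does the right-hand side. Since the elements $s'(lx)r$ generate $R$ additively, we deduce that
\begin{equation}
\label{eq:Symmetric}
m\,(sqt)\,q'=m\,(tqs)\,q'\qquad\text{for all } s,t\in R.
\end{equation}

Let $d$ be an element of the form $sqt-tqs$, so that $mdq'=0$. For $r,r'\in R$, we apply \eqref{eq:Symmetric} to the elements $r$ and $dq'r'$ and get
\[
m\,r(qdq')r'\,q'=(mdq')\,r'qrq'=0.
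\]
If $qdq'\neq0$ for some such $d$, this gives $mRq'=\{0\}$, and then $mR=mRq'R=\{0\}$, as claimed.

Otherwise, we have $(qsq)tq'=qt(qsq')$ for all $s,t\in R$. By Martindale's lemma, $qRq\subseteq Cq$. Since $qRq\neq\{0\}$, there is $s$ with $qsq=q$. Then $e:=qs$ is a nonzero idempotent with $xe=0$, so it is nontrivial. This was excluded, and the claim is proved.

Claim 2: \emph{The elements $b$ with $lb=0$ for some $l$ with $lx\neq0$ generate $R$ additively.}
They generate a right ideal $B$. Since $Rx\neq\{0\}$ and $N_2(R)$ generates $R$, there is $y\in N_2(R)$ with $yx\neq0$. Then $y\in B$, so $B\neq\{0\}$.

Let $b$ and $l$ be as in the claim, and let $y\in N_2(R)$ be arbitrary. If $yx\neq0$, then $yb\in B$, because $y(yb)=0$. If $yx=0$, then $l(1-y)x=lx\neq0$, and $l(1-y)$ annihilates $(1+y)b$. Thus $(1+y)b\in B$, and again $yb\in B$. It follows that $B$ is an ideal, which proves the claim.

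By symmetry, the elements $a$ with $ak=0$ for some $k$ with $xk\neq0$ also generate $R$ additively. Claim~1 now gives $\varphi(a,bs)=0$ for all $a,b,s\in R$. Since $R^2=R$, we conclude that $\varphi=0$.
\end{proof}

\begin{thm}
\label{prp:Char}
Conditions (1)--(6) of Theorem~\ref{thmB} are equivalent. Under the additional assumptions stated there, they are equivalent to (7).
\end{thm}
\begin{proof}
We have $R=[R,R]^2$ by \cite[Corollary~3.5]{GLT25}, so (1) implies (2). Propositions~\ref{prp:Annihilators} and~\ref{prp:Balanced} give (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5). By \cite[Theorem~5.3]{GT23}, a zero-product balanced ring with $R^2=R$ satisfies (6). Clearly, (6) implies (1).

Now make the additional assumptions. Central subspaces are Lie ideals, so (6) implies (7) by the result from \cite[Theorem~B]{GLT25} stated in the introduction. Conversely, assume (7). The subspace $V:=FN_2(R)^+\subseteq[R,R]$ is invariant under all automorphisms, and hence is a Lie ideal. Choose nonzero $a,b$ with $ab=0$. Then $\{0\}\neq bRa\subseteq V$. Nonzero square-zero elements of a prime ring are not central, so $V$ is noncentral. Herstein's theorem gives $[R,R]\subseteq V$.
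\end{proof}

Condition (3) can often be checked directly. For rings generated by invertible elements, the conclusion about invariant subspaces in the next result is close to the work of Chuang \cite{Chu99}. For $C^*$-algebras, zero-product balancedness is announced in \cite[Remarks~6.5]{GLT25}.

\begin{cor}
\label{prp:Classes}
Let $R$ be a simple, unital ring that is not a domain. Then conditions (1)--(6) of Theorem~\ref{thmB} hold in each of the following cases:
\begin{enumerate}
\item The ring $R$ is generated by its invertible elements, as is the case for Banach algebras.
\item The ring $R$ is left and right noetherian.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Left multiplication by an invertible element permutes $\mathcal{A}$ and permutes the waists. Hence $\sum_{K\in\mathcal{A}}K$ is a nonzero ideal, and by symmetry so is $\sum_{K\in\mathcal{A}}\ell(K)$. The waists form a chain. If there were any, their union would be a nonzero ideal not containing $1$.

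(2) By Goldie's theorem, $R$ is a two-sided order in $Q=M_n(D)$ for a division ring $D$ and some $n\geq2$. The left zero-divisors and the right zero-divisors of $R$ are both exactly the elements that are not invertible in $Q$. They therefore generate a nonzero ideal additively. Further, $I\mapsto I\cap R$ is an order isomorphism from the right ideals of $Q$ onto the right annihilators of $R$. Since every right ideal of $Q$ has a complement, there is no waist.
\end{proof}

\section{Sums of square-zero elements in non-simple rings}

In this section, we examine which parts of Theorem~\ref{thmB} survive without simplicity. The passage from $N_2(R)$ to $FN_2(R)$ does; see Theorem~\ref{prp:FN2}. The passage from nilpotent to square-zero elements does not; see Example~\ref{exa:Order}.

\medskip

The next result was proved in \cite[Theorem~6.2]{GLT25} under the assumption that the prime ideals can be chosen with non-exceptional quotients. It answers \cite[Question~6.3]{GLT25}.

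\begin{thm}
\label{prp:FN2}
Let $R$ be a ring in which each proper ideal lies in a prime ideal. If $N_2(R)$ is full and $[R,R]\subseteq N_2(R)^+$, then $[R,R]=FN_2(R)^+$.
\end{thm}
\begin{proof}
Set $V:=FN_2(R)^+\subseteq[R,R]$. We start as in \cite{GLT25}. By Lemma~6.1 and Corollary~3.5 there, $V$ is full and $R=[R,R]^2$. For $x\in N_2(R)$, we have $xRx\subseteq V$, and $V$ is invariant under conjugation by $1+x$. Hence $[x,V]\subseteq V$, and so $[[R,R],V]\subseteq V$. The set
\[
T:=\{t\in R:[R,t]\subseteq V\}
\]
is a subring by \cite[Lemma~2.2]{GLT25}, and $[[R,R],T]\subseteq T$ by the Jacobi identity. We need to show that $T=R$.

Let $H$ be the sum of all right ideals contained in $T$. For $c\in[R,R]$ and $h\in H$, we have $ch=[c,h]+hc\in T$. Thus $cH$ is a right ideal contained in $T$, and $cH\subseteq H$. It follows that $H$ is an ideal.

For $x\in N_2(R)$, set $J_x:=Rx[R,R]xR$. We claim that $xJ_xx\subseteq T$. Let $a,b\in xRx$, $c\in[R,R]$ and $r\in R$. Then
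\[
[r,acb]=[rac,b]+[bra,c]+[cbr,a].
\]
The middle term lies in $[V,[R,R]]\subseteq V$. Since $ab=0$, the other two are
\[
[rac,b]=[[ra,c],b]-bcra\quad\text{and}\quad[cbr,a]=[[c,br],a]+brca,
\]
which lie in $V$ as well. This proves the claim.

Now let $x,y\in N_2(R)$, let $a,b\in xJ_xx$, let $t\in yJ_yy$, and let $r\in R$. Then
\[
atbr-atrb+(arb)t=a\,[t,[b,r]]\in T.
\]
The elements $atrb$ and $arb$ belong to $xJ_xx\subseteq T$. Hence $atbr\in T$, and we obtain
\begin{equation}
\label{eq:InH}
xJ_x(xy)J_y(yx)J_xxR\subseteq H.
\end{equation}

Suppose that $H$ lies in a prime ideal $P$. For every $x\in N_2(R)\setminus P$, the identity $x[r,xs]x=xrxsx$ shows that $x[R,R]x\nsubseteq P$, and thus $J_x\nsubseteq P$. Fix such an $x$. Since $[R,R]\subseteq N_2(R)^+$, there is $y\in N_2(R)$ with $xyx\notin P$. Then $xy,yx\notin P$ and $J_y\nsubseteq P$. As $P$ is prime, this contradicts \eqref{eq:InH}. Therefore $H=R$.
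\end{proof}

In \cite[Question~6.7]{GLT25}, one is given a ring in which $[R,R]$ is full and every proper ideal lies in a prime ideal with non-exceptional quotient. The question is whether commutators are sums of square-zero elements once they are sums of nilpotent elements. For simple rings, this holds by Theorem~\ref{thmB}. In general, it fails.

\begin{exa}
\label{exa:Order}
Let $p$ be an odd prime, let $D$ be the division algebra of rational Hamilton quaternions, and let $\mathcal{O}\subseteq D$ be the $\ZZ_{(p)}$-span of $1,i,j,ij$. Then $\ZZ_p\otimes\mathcal{O}\cong M_2(\ZZ_p)$, so we may view $M_3(D)$ as a dense subring of $M_6(\QQ_p)$. Set
\[
R:=\mathcal{O}\cdot1+pM_3(\mathcal{O})\subseteq M_3(D).
\]
This ring is unital, and $2$ and $[i,j]=2ij$ are invertible in it. The standing assumptions of the question are therefore satisfied.

\emph{The commutator $[i,j]$ is not a sum of square-zero elements.}
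A square-zero element $a\in R$ has rank at most $1$ over $D$, and thus rank at most $2$ in $M_6(\QQ_p)$. Its reduction in $M_3(\mathcal{O}/p\mathcal{O})=M_6(\FF_p)$ also has rank at most $2$. This reduction is block diagonal with three equal blocks, so it is zero. Hence $N_2(R)^+\subseteq pM_3(\mathcal{O})$, which does not contain $[i,j]$.

\emph{Every commutator is a sum of nilpotent elements.}
Let $U$ be the additive subgroup generated by the nilpotent elements. It is a submodule of the finitely generated $\ZZ_{(p)}$-module $R$, and so it is $p$-adically closed in $R$. The closure $\overline{R}$ of $R$ is open in $M_6(\QQ_p)$, satisfies $\overline{R}\cap M_3(D)=R$, and is isomorphic to $M_2(S)$ for $S=\ZZ_p+pM_3(\ZZ_p)$. In a unital matrix ring, commutators are sums of square-zero elements by \cite[Theorems~3.8 and~5.3]{GT23}. It thus suffices to approximate each square-zero $a\in\overline{R}$ by nilpotent elements of $R$.

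Choose a basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $\QQ_p^6$ with $ae_k=0$ and $af_k\in\{0,e_k\}$ for all $k$. With respect to the blocks $\{e_1,e_2\}$, $\{e_3,f_1\}$ and $\{f_2,f_3\}$, the matrix $a$ is strictly upper triangular. It is a limit of such matrices whose two superdiagonal blocks are invertible. These have Jordan type $(3,3)$, so they are conjugate in $M_6(\QQ_p)$ to the nilpotent Jordan block $n\in M_3(\QQ)\subseteq M_3(D)$. Since $GL_3(D)$ is dense in $GL_6(\QQ_p)$, the element $a$ is a limit of nilpotent elements $gng^{-1}$ with $g\in GL_3(D)$. Eventually, these lie in $\overline{R}\cap M_3(D)=R$.
\end{exa}

By Corollary~\ref{prp:Classes}, an algebra as in Theorem~\ref{thmA} cannot be noetherian on both sides. The one constructed here is finitely generated, but its presentation has infinitely many relations.

\begin{qst}
Is there a finitely presented, simple, unital algebra that is not a domain and whose nilpotent elements commute?
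\end{qst}

\end{document}
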